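\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{A Short Proof of the Schudy--Sviridenko Concentration Inequality for Polynomials of Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schudy and Sviridenko proved a concentration inequality for arbitrary polynomials of independent moment bounded random variables. We give a self-contained proof of this inequality, in its full generality, that takes about two pages. The original proof classifies and counts the hypergraphs that arise in the expansion of a high moment. We replace this enumeration by a three-term recurrence, obtained by deleting one or two monomials from each term of the expansion. The argument gives an explicit constant. It also improves the dependence on the total power $q$: the factor $R^q$ that accompanies the smoothness parameter of order $r$ becomes $(Rq/r)^r$.
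\end{abstract}

\section{Introduction}

The inequalities of Bernstein and Chernoff show that a sum of independent bounded random variables rarely strays far from its mean. Many quantities in combinatorics and in the analysis of algorithms are instead polynomials of independent random variables. The number of triangles in a random graph is a typical case. A single variable can have a large effect on such a polynomial, so bounds based on worst-case Lipschitz constants are often too weak. Kim and Vu \cite{KV,Vu} showed that expected partial derivatives can be used in their place.

Schudy and Sviridenko \cite{SS} proved an inequality of this kind that has no dependence on the number of variables. It allows coefficients of both signs, repeated variables and a large class of unbounded distributions. Their proof rests on a delicate enumeration of labeled hypergraphs. The purpose of this paper is to show that the enumeration can be avoided.

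\subsection{Our Results}

The random variables are assumed to satisfy the following condition from \cite{SS}.

\begin{definition}\label{def:mb}
A real random variable $Z$ is \emph{moment bounded with parameter} $L>0$ if $\E[|Z|^i]\le iL\,\E[|Z|^{i-1}]$ for all integers $i\ge1$.
\end{definition}

Bounded, Gaussian, exponential and Poisson variables are examples \cite{SS}.

Consider first a multilinear polynomial $f$ with nonnegative coefficients in nonnegative variables. Its \emph{smoothness parameter} $\mu_r$ is the largest expectation of a partial derivative of order $r$, so that $\mu_0=\E[f(Y)]$. A general polynomial has \emph{total power} $q$ (its degree) and \emph{maximal variable power} $\Gamma$ (the largest exponent of a single variable). Its parameters $\mu_r$ are defined in Section~\ref{sec:defs}. Throughout, a fraction with positive numerator and zero denominator is read as $+\infty$.

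The main result of \cite{SS} is the following.

\begin{theorem}[{Schudy and Sviridenko \cite[Theorem 1.4]{SS}}]\label{thm:SS}
There is an absolute constant $R\ge1$ with the following property. Let $Y_1,\dots,Y_n$ be independent and moment bounded with parameter $L$, and let $f$ be a real polynomial with total power $q\ge1$ and maximal variable power $\Gamma$. Then for every $\lambda>0$,
\[
\Pr\big[|f(Y)-\E[f(Y)]|\ge\lambda\big]\le e^2\max_{1\le r\le q}\max\left\{e^{-\frac{\lambda^2}{\mu_0\mu_rL^r\Gamma^rR^q}},\ e^{-\left(\frac{\lambda}{\mu_rL^r\Gamma^rR^q}\right)^{1/r}}\right\}.
\]
\end{theorem}

Our proof yields a stronger statement with no additional work.

\begin{theorem}\label{thm:main}
In the setting of Theorem~\ref{thm:SS}, let $R=600$ and $\beta_r=\mu_rL^r\Gamma^r(Rq/r)^r$. Then for every $\lambda>0$,
\[
\Pr\big[|f(Y)-\E[f(Y)]|\ge\lambda\big]\le e^2\max_{1\le r\le q}\max\left\{e^{-\frac{\lambda^2}{\mu_0\beta_r}},\ e^{-\left(\frac{\lambda}{\beta_r}\right)^{1/r}}\right\}.
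\]
\end{theorem}

Since $(q/r)^r\le e^{q-r}\le R^{q-r}$, we have $\beta_r\le\mu_rL^r\Gamma^rR^q$. Thus Theorem~\ref{thm:main} implies Theorem~\ref{thm:SS} with $R=600$. For fixed $r$ the new factor is polynomial in $q$ rather than exponential. We do not revisit the other results of \cite{SS}, such as the lower bounds and the inequalities for permanents.

\subsection{Sketch of Our Methods}\label{sec:sketch}

As in \cite{SS}, we bound an even central moment and apply Markov's inequality. To see the idea, let $f$ be multilinear with nonnegative coefficients, let the variables take the values $0$ and $1$, and ignore factors that depend only on $q$.

In the expansion of the variance, a pair of monomials contributes only if the two share a variable. Summing over the first monomial gives a factor $\mu_0$. Summing over a second monomial that shares $r$ variables with it gives a factor $\mu_r$. So the variance is at most about $\mu_0\sum_{r\ge1}\mu_r$.

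In the expansion of the $k$-th central moment, a $k$-tuple of monomials contributes only if each of them shares a variable with another one. A monomial that shares $r$ variables with the rest of the tuple now costs $k^r\mu_r$, because there are about $k^r$ choices for those variables. This accounts for the second term in Theorem~\ref{thm:SS}. The difficulty is the first term. It requires the factor $\mu_0$ to appear only in products $k\mu_0\mu_r$, whereas the estimate just given would produce $k^r\mu_0\mu_r$.

To resolve this we look at the last monomial of the tuple. If deleting it leaves no monomial isolated, we delete it, at cost $k^r\mu_r$. Otherwise some monomial shares variables with the last one \emph{and with no other}, and we delete that monomial instead. It costs only $k\mu_r$: there are fewer than $k$ choices for its position, and all its shared variables lie in one known monomial. If the last monomial has now become isolated, we delete it too, at cost $\mu_0$. This is the only way in which $\mu_0$ arises, so it always comes in the desired product $k\mu_0\mu_r$.

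\subsection{Definitions}\label{sec:defs}

We write the powered hyperedges of \cite{SS} as exponent vectors. For $d\in\mathbb{Z}_{\ge0}^n$ let
\[
\V(d)=\{v:d_v>0\},\qquad |d|=\sum_vd_v,\qquad x^d=\prod_vx_v^{d_v}.
\]
The polynomial is $f(x)=\sum_{h\in\HH}w_hx^h$, with real weights $w_h$. The elements of the finite set $\HH\subseteq\mathbb{Z}_{\ge0}^n$ are called \emph{hyperedges}. They satisfy $|h|\le q$ and $h_v\le\Gamma$ for all $v$. We write $h\succeq a$ if $h_v=a_v$ for all $v\in\V(a)$. The smoothness parameters of \cite{SS} are
\begin{equation}\label{eq:mu}
\mu_r=\max_{a\in\mathbb{Z}_{\ge0}^n:\ |a|=r}\ \sum_{h\in\HH:\ h\succeq a}|w_h|\prod_{v\in\V(h)\setminus\V(a)}\E\big[|Y_v|^{h_v}\big].
\end{equation}
We abbreviate
\[
M(d)=\E\big[|Y^d|\big]=\prod_v\E\big[|Y_v|^{d_v}\big],
\]
which is finite by Definition~\ref{def:mb}. In this notation $\mu_0=\sum_{h\in\HH}|w_h|M(h)$.

Two exponent vectors $h$ and $d$ \emph{meet} if $\V(h)\cap\V(d)\ne\emptyset$. Let $\bh=(h_1,\dots,h_m)\in\HH^m$ be a tuple of hyperedges, with repetitions allowed. Its $i$-th entry is \emph{isolated} if $h_i$ meets no $h_j$ with $j\ne i$. The tuple is \emph{linked} if it has no isolated entry. We define its \emph{weight} $W(\bh)$, and the total weight of linked $m$-tuples, by
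\[
W(\bh)=|w_{h_1}\cdots w_{h_m}|\,M(h_1+\dots+h_m),\qquad S_m=\sum_{\bh\in\HH^m\text{ linked}}W(\bh).
\]
The empty tuple is linked and has weight one, so $S_0=1$. Also $S_1=0$.

\subsection{Comparison with Known Proofs}

The proof of Theorem~\ref{thm:SS} occupies Sections 2--5 of \cite{SS}. It splits $f$ into homogeneous polynomials of centered variables, relabels the vertices in each term of the moment expansion, and removes the hyperedges in a canonical order. It then counts labeled hypergraphs with a prescribed number of components and prescribed degrees, total powers and last powers. That count takes four auxiliary lemmas, which use an encoding argument and Gibbs' inequality. A sequel \cite{SS2} follows the same scheme and brings the variance into the bound for multilinear polynomials; we do not reprove that refinement. We know of no other proof of Theorem~\ref{thm:SS} in full generality. We keep from \cite{SS} the use of even moments, the idea of charging a removed hyperedge to a parameter $\mu_r$, and the final choice of the moment. The other steps listed above are not needed here.

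Bounding a \emph{non-central} moment by adding one monomial at a time is a well-known device. See Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} for subgraph counts, and H\k{a}z\l{}a and Holenstein \cite{HH}, Harris \cite{Harris} and Schillewaert and Verstra\"ete \cite[Section 3.1]{SV} for polynomials of Boolean or $[0,1]$-valued variables. Our Lemma~\ref{lem:count} extends their basic step to moment bounded variables. Restricting a central moment to tuples without isolated entries is also classical; Ruci\'nski \cite{Ruc} uses it to prove asymptotic normality of subgraph counts. The ingredient that we have not seen elsewhere is the recurrence of Lemma~\ref{lem:rec}, which lets the one-monomial estimate control \emph{central} moments with the right dependence on $k$.

Finally, Boucheron, Bousquet, Lugosi and Massart \cite{BBLM} obtain a related bound for multilinear Boolean polynomials from general moment inequalities. As noted in \cite{SS}, it is weaker in the first term, where the exponent is raised to the power $1/r$.

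\subsection{Paper Outline}

Section~\ref{sec:moment} bounds the even central moments of $f(Y)$, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The one counting estimate that we need is proved in Section~\ref{sec:count}. Section~\ref{sec:example}, which is not part of the proof, gives an example on the dependence on $q$.

\section{Moment Lemma for General Polynomials}\label{sec:moment}

We work in the setting of Theorem~\ref{thm:SS}. For integers $j\ge1$ define
\begin{equation}\label{eq:Phi}
\Phi(j)=\sum_{r=1}^q\frac{(3jqL\Gamma)^r}{r!}\,\mu_r.
\end{equation}
The function $\Phi$ is nondecreasing, and $j\,\Phi(1)\le\Phi(j)$.

\begin{lemma}[Moment Lemma]\label{lem:moment}
For every even integer $k\ge2$,
\[
\E\Big[\big(f(Y)-\E[f(Y)]\big)^k\Big]\le\Big(4\Phi(k)+2\sqrt{k\mu_0\Phi(1)}\Big)^k.
\]
\end{lemma}

The proof is given in the next three subsections.

\subsection{Discarding tuples with an isolated entry}

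\begin{lemma}\label{lem:linked}
For every even integer $k\ge2$ we have $\E\big[(f(Y)-\E[f(Y)])^k\big]\le2^kS_k$.
\end{lemma}

\begin{proof}
For integers $s,t\ge0$ with $s+t>0$, Jensen's inequality gives $\E[|Y_v|^s]\le\E[|Y_v|^{s+t}]^{s/(s+t)}$. Multiplying by the same inequality with $s$ and $t$ exchanged gives $\E[|Y_v|^s]\,\E[|Y_v|^t]\le\E[|Y_v|^{s+t}]$. Hence
\begin{equation}\label{eq:super}
M(a)M(b)\le M(a+b)\qquad\text{for all }a,b\in\mathbb{Z}_{\ge0}^n.
\end{equation}
Now expand
\[
\E\Big[\big(f(Y)-\E[f(Y)]\big)^k\Big]=\sum_{\bh\in\HH^k}w_{h_1}\cdots w_{h_k}\,\E\left[\prod_{i=1}^k\big(Y^{h_i}-\E[Y^{h_i}]\big)\right].
\]
If the $i$-th entry of $\bh$ is isolated, then the $i$-th factor has mean zero and is independent of the product of the others, so the term vanishes. If $\bh$ is linked, we multiply out the product. The expectation becomes a signed sum of the $2^k$ numbers
\[
\E\Big[\prod_{i\in I}Y^{h_i}\Big]\prod_{i\notin I}\E[Y^{h_i}],\qquad I\subseteq\{1,\dots,k\}.
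\]
By \eqref{eq:super}, each has absolute value at most $M(h_1+\dots+h_k)$. So the term is at most $2^kW(\bh)$.
\end{proof}

\subsection{Estimating the cost of one hyperedge}

For $h\in\HH$ and $d\in\mathbb{Z}_{\ge0}^n$, define the \emph{cost} of adding $h$ to $d$ by
\begin{equation}\label{eq:cost}
c(h\mid d)=\Bigg(|w_h|\prod_{v\in\V(h)\setminus\V(d)}\E\big[|Y_v|^{h_v}\big]\Bigg)\Bigg(\prod_{v\in\V(h)\cap\V(d)}L^{h_v}\frac{(d_v+h_v)!}{d_v!}\Bigg).
\end{equation}
Note that \emph{the cost depends on $d$ only through the coordinates in $\V(h)$}.

Applying Definition~\ref{def:mb} $h_v$ times gives $\E[|Y_v|^{d_v+h_v}]\le L^{h_v}\frac{(d_v+h_v)!}{d_v!}\E[|Y_v|^{d_v}]$. Using this for each $v\in\V(h)\cap\V(d)$ shows that $|w_h|M(d+h)\le c(h\mid d)M(d)$. Consequently, if a tuple $\bh$ is obtained by inserting $h$ anywhere in a tuple $\bg$ whose entries have sum $d$, then
\begin{equation}\label{eq:insert}
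W(\bh)\le W(\bg)\,c(h\mid d).
\end{equation}
The following estimate is proved in Section~\ref{sec:count}.

\begin{lemma}[Counting Lemma]\label{lem:count}
Let $j\ge1$ be an integer and let $d\in\mathbb{Z}_{\ge0}^n$ satisfy $|d|\le jq$. Then
\[
\sum_{h\in\HH:\ h\text{ meets }d}c(h\mid d)\le\Phi(j).
\]
\end{lemma}

\subsection{Using the Counting Lemma}

\begin{lemma}[Recurrence Lemma]\label{lem:rec}
For every $m\ge2$,
\[
S_m\le\Phi(m-1)\,S_{m-1}+(m-1)\,\Phi(1)\,\big(S_{m-1}+\mu_0S_{m-2}\big).
\]
\end{lemma}

\begin{proof}
We divide the linked tuples $\bh=(h_1,\dots,h_m)$ into two classes.

\medskip\noindent\emph{Case 1: $(h_1,\dots,h_{m-1})$ is linked.}
The hyperedge $h_m$ meets $d=h_1+\dots+h_{m-1}$, and $|d|\le(m-1)q$. Fix $h_1,\dots,h_{m-1}$ and sum over $h_m$. By \eqref{eq:insert} and Lemma~\ref{lem:count}, the result is at most $\Phi(m-1)W(h_1,\dots,h_{m-1})$. So this class has total weight at most $\Phi(m-1)S_{m-1}$.

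\medskip\noindent\emph{Case 2: $(h_1,\dots,h_{m-1})$ is not linked.}
Then for some $i<m$, the entry $h_i$ meets $h_m$ and no other entry of $\bh$. There are $m-1$ possible values of $i$. We fix one and bound the total weight of the linked tuples in which $h_i$ has this property.

Let $\bg$ be $\bh$ with its $i$-th entry deleted, and let $d$ be the sum of the entries of $\bg$. The vectors $d$ and $h_m$ agree on $\V(h_i)$, so $c(h_i\mid d)=c(h_i\mid h_m)$. Fix $\bg$ and sum over $h_i$. By \eqref{eq:insert} and Lemma~\ref{lem:count}, applied to the vector $h_m$ with $j=1$, the result is at most $\Phi(1)W(\bg)$.

It remains to sum $W(\bg)$ over the tuples $\bg$ that can occur. Since $h_i$ meets only $h_m$, no entry of $\bg$ other than its last entry $h_m$ can be isolated. If $h_m$ is not isolated, then $\bg$ is linked, and such tuples have total weight at most $S_{m-1}$. If $h_m$ is isolated, then the other $m-2$ entries form a linked tuple $\bg'$, and $W(\bg)=W(\bg')\,|w_{h_m}|M(h_m)$ by independence. Such tuples have total weight at most $\mu_0S_{m-2}$. So the second class has total weight at most $(m-1)\Phi(1)(S_{m-1}+\mu_0S_{m-2})$.
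\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $A=2\Phi(k)$ and $B=\sqrt{k\mu_0\Phi(1)}$. For $2\le m\le k$, both $\Phi(m-1)$ and $(m-1)\Phi(1)$ are at most $\Phi(k)$. Lemma~\ref{lem:rec} therefore gives
\[
S_m\le A\,S_{m-1}+B^2S_{m-2}.
\]
Since $S_0=1$, $S_1=0$ and $A(A+B)+B^2\le(A+B)^2$, induction shows that $S_m\le(A+B)^m$ for all $m\le k$. By Lemma~\ref{lem:linked}, the $k$-th central moment is at most $(2A+2B)^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Let
\[
K=\min_{1\le r\le q}\min\left\{\frac{\lambda^2}{\mu_0\beta_r},\ \Big(\frac{\lambda}{\beta_r}\Big)^{1/r}\right\}.
\]
We must show that the probability in question is at most $e^{2-K}$. This is trivial if $K<2$. Otherwise let $k$ be an even integer with $2\le k\le K$. Then $k^r\beta_r\le\lambda$ and $k\mu_0\beta_r\le\lambda^2$ for $1\le r\le q$. Since $r!\ge(r/e)^r$ and $3e/R<1/65$, definition \eqref{eq:Phi} gives
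\[
\Phi(j)\le\sum_{r=1}^q65^{-r}j^r\beta_r\qquad\text{for all }j\ge1.
\]
As $\sum_{r\ge1}65^{-r}=1/64$, it follows that $\Phi(k)\le\lambda/64$ and $k\mu_0\Phi(1)\le\lambda^2/64$. By Markov's inequality and Lemma~\ref{lem:moment},
\[
\Pr\big[|f(Y)-\E[f(Y)]|\ge\lambda\big]\le\lambda^{-k}\Big(\frac{\lambda}{16}+\frac{\lambda}{4}\Big)^k\le e^{-k}.
\]
If $K$ is finite, choose $k>K-2$. If $K=\infty$, let $k$ tend to infinity.
\end{proof}

\section{Counting Lemma}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We may assume $d\ne0$, since otherwise the sum is empty. We group the hyperedges $h$ that meet $d$ by their \emph{trace} $a$, the vector that equals $h$ on $\V(d)$ and is zero elsewhere. Fix a trace $a$ and let $r=|a|$, so that $1\le r\le q$.

Every $h$ with trace $a$ satisfies $h\succeq a$ and $\V(h)\setminus\V(d)=\V(h)\setminus\V(a)$. By \eqref{eq:mu}, the sum over these $h$ of the first factor in \eqref{eq:cost} is at most $\mu_r$. The second factor is the same for all these $h$. Since $a_v\le\Gamma$ implies $a_v!\le\Gamma^{a_v}$, it is
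\[
L^r\prod_{v\in\V(d)}a_v!\binom{d_v+a_v}{a_v}\le(L\Gamma)^r\prod_{v\in\V(d)}\binom{d_v+a_v}{a_v}.
\]
Therefore
\begin{equation}\label{eq:traces}
\sum_{h\in\HH:\ h\text{ meets }d}c(h\mid d)\le\sum_{r=1}^q\mu_r(L\Gamma)^r\sum_{\substack{a:\ |a|=r\\ \V(a)\subseteq\V(d)}}\ \prod_{v\in\V(d)}\binom{d_v+a_v}{a_v}.
\end{equation}
Recall that $\sum_{t\ge0}\binom{s+t}{t}z^t=(1-z)^{-(s+1)}$. So the inner sum in \eqref{eq:traces} is the coefficient of $z^r$ in $(1-z)^{-N}$, where $N=\sum_{v\in\V(d)}(d_v+1)\le2|d|\le2jq$. This coefficient is
\[
\binom{N+r-1}{r}\le\frac{(2jq+q)^r}{r!}\le\frac{(3jq)^r}{r!}.
\]
Hence the right-hand side of \eqref{eq:traces} is at most $\Phi(j)$.
\end{proof}

\section{An Example Showing Tightness in the Total Power}\label{sec:example}

The factor $q$ in $\beta_1$ has the right order in the first term of Theorem~\ref{thm:main}. To see this, let $Y_{ij}$, for $1\le i\le q$ and $1\le j\le N$, be independent and uniform on $\{0,1\}$, and let
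\[
f(Y)=\prod_{i=1}^q\Big(\frac2N\sum_{j=1}^NY_{ij}\Big).
\]
Here $L=\Gamma=1$ and $\mu_r=(2/N)^r$. Fix $q$ and $t>0$, put $\lambda=t\sqrt{q/N}$, and let $N\to\infty$. The $q$ factors are independent, with mean $1$ and variance $1/N$. By the central limit theorem, $\sqrt{N/q}\,(f(Y)-1)$ converges in distribution to a standard Gaussian $G$. So $\Pr[|f(Y)-1|\ge\lambda]$ tends to $\Pr[|G|\ge t]$, which is $e^{-(1+o(1))t^2/2}$ as $t\to\infty$.

For large $N$, the largest term in Theorem~\ref{thm:main} is the first one with $r=1$, and the bound equals $e^2e^{-t^2/(2R)}$. Its exponent is correct up to an absolute constant, uniformly in $q$. The corresponding bound from Theorem~\ref{thm:SS} is $e^2e^{-t^2q/(2R^q)}$.

\begin{thebibliography}{99}

\bibitem{BBLM}
S.~Boucheron, O.~Bousquet, G.~Lugosi and P.~Massart.
Moment inequalities for functions of independent random variables.
\emph{Annals of Probability} 33 (2005), 514--560.

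\bibitem{Harris}
D.~G.~Harris.
Derandomized concentration bounds for polynomials, and hypergraph maximal independent set.
arXiv:1609.06156.

\bibitem{HH}
J.~H\k{a}z\l{}a and T.~Holenstein.
Upper tail estimates with combinatorial proofs.
arXiv:1405.2349.

\bibitem{JOR}
S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski.
Upper tails for subgraph counts in random graphs.
\emph{Israel Journal of Mathematics} 142 (2004), 61--92.

\bibitem{KV}
J.~H.~Kim and V.~H.~Vu.
Concentration of multivariate polynomials and its applications.
\emph{Combinatorica} 20 (2000), 417--434.

\bibitem{Ruc}
A.~Ruci\'nski.
When are small subgraphs of a random graph normally distributed?
\emph{Probability Theory and Related Fields} 78 (1988), 1--10.

\bibitem{SV}
J.~Schillewaert and J.~Verstra\"ete.
Maximal independent sets in set systems.
arXiv:2611.20167.

\bibitem{SS}
W.~Schudy and M.~Sviridenko.
Concentration and moment inequalities for polynomials of independent random variables.
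arXiv:1104.4997. Extended abstract in \emph{Proceedings of SODA 2012}.

\bibitem{SS2}
W.~Schudy and M.~Sviridenko.
Bernstein-like concentration and moment inequalities for polynomials of independent random variables: multilinear case.
arXiv:1109.5193.

\bibitem{Vu}
V.~H.~Vu.
Concentration of non-Lipschitz functions and applications.
\emph{Random Structures and Algorithms} 20 (2002), 262--316.

\end{thebibliography}

\end{document}
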